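# Which Information Structures Guarantee an Equilibrium under Imperfect Recall?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite game with imperfect recall may have no Nash equilibrium in behavioral strategies. Perfect recall and sufficient recall guarantee existence, but neither is necessary. We give a condition on the information structure, called insulated recall, that can be checked in polynomial time. It guarantees an equilibrium for all payoffs and any number of players, in both game trees and multi-agent influence diagrams. We prove that it is also necessary in three settings: trees in which players tremble with any fixed positive probabilities, diagrams with noisy execution of decisions, and ordinary diagrams with private payoff shocks. For two-player trees with trembles, the same condition characterizes when the minimax theorem holds in behavioral strategies. A companion condition characterizes the existence of pure equilibria under noise. We end with an example showing that necessity can fail when there is no noise at all.

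**Keywords:** Imperfect Recall, Behavioral Strategies, Equilibrium Existence, Influence Diagrams

## 1 Introduction

Imperfect recall arises whenever a player cannot carry all of their information from one decision to the next. Examples are teams whose members cannot communicate, controllers with limited memory, and programs that play a compressed version of a large game. Such a player randomizes separately at each decision, that is, uses a behavioral strategy.

Nash's theorem can fail for these strategies. A player may have two optimal ways to coordinate several decisions and be unable to randomize between them. This is not always fatal: a single forgetful player always has an optimal strategy. Existence depends on how the forgetting is placed relative to the other players.

Our goal is to determine which information structures guarantee, for all payoffs, (G1) an equilibrium in behavioral strategies and (G2) an equilibrium in pure strategies. To our knowledge, no necessary and sufficient condition for (G1) has been given. We answer both questions for games in which play is subject to noise.

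Section 2 presents the model and Section 3 defines insulated recall. Section 4 states the results, and Section 5 discusses them. Section 6 describes the case that remains open. Appendix A contains supporting lemmas, and Appendix B contains the proofs of the theorems.

### 1.1 Related Literature

For game trees, Kuhn (1953) proved existence under perfect recall, and Wichardt (2008) gave a game with imperfect recall and no behavioral equilibrium. Dalkey (1953), Otter and Dunne (1953) and Birch (1955) studied which unperturbed trees guarantee a pure equilibrium. Čermák et al. (2016) gave a necessary and sufficient condition for two-player games with A-loss recall. Their condition refers to the equilibria of a refined game, so it depends on the payoffs. For given payoffs, deciding existence is $\Sigma_2^P$-hard (Tewolde et al. 2024).

Koller and Milch (2003) introduced multi-agent influence diagrams, the reliance relation that we use, and the method of solving a game one strongly connected component at a time. A player has *sufficient recall* if reliance among their own decisions is acyclic (Milch and Koller 2008); the single-player notion appears in Lauritzen and Nilsson (2001). Sufficient recall guarantees a behavioral equilibrium (Hammond et al. 2023). Acyclicity of the whole relation, called *sufficient information*, guarantees a pure one (Fox et al. 2023). These are the closest earlier results. Both papers also exhibit particular diagrams with no equilibrium.

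Our counterexamples use the mechanism of Wichardt's example, which combines self-coordination with matching pennies. The work lies in embedding this mechanism in every structure that violates our condition. We treat payoffs as linear combinations of monomials, as Gimbert et al. (2025) do for trees.

### 1.2 Contributions

1. We show that insulated recall guarantees a behavioral equilibrium, with or without noise (Theorem 1). This strictly extends the existence theorems for perfect recall and sufficient recall.
2. We prove the converse for every tree and every fixed choice of trembling probabilities (Theorem 2).
3. We prove the converse for every diagram with noisy execution, and for unperturbed games on diagrams with private shocks (Theorem 3).
4. We give the corresponding characterizations for pure equilibria of perturbed games (Theorems 1–3).

### 1.3 Notation

Superscripts denote players and subscripts denote decisions or sets of decisions. For a node $v$ of a directed acyclic graph, $\mathrm{Pa}(v)$ is its set of parents and $\mathrm{Fa}(v)=\mathrm{Pa}(v)\cup\{v\}$. The set $\mathrm{An}(v)$ consists of $v$ and its ancestors. The moral graph $M_v$ is the undirected graph on $\mathrm{An}(v)$ obtained by making $\mathrm{Fa}(w)$ a clique for each $w\in\mathrm{An}(v)$.

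## 2 Game Model and Objectives

### 2.1 Game Model

There are finitely many players. A *structure* is either a tree or a diagram.

A **tree** is a finite extensive form without payoffs. Chance probabilities are positive, and every information set has at least two actions. As in Kuhn (1953), no play meets an information set twice. We call each information set a *decision* with a single *context*. A game on the tree assigns a payoff vector to each play.

A **diagram** is a finite directed acyclic graph of chance, decision and utility nodes. Each decision and each utility node is owned by a player, and utility nodes have no children. A *context* of a node is an assignment of values to its parents. A game on the diagram specifies finite value sets for the non-utility nodes, a conditional distribution for each chance node, and a real function of the context for each utility node. Each player receives the sum of their utility nodes.

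A *rule* $x_D$ gives a distribution over actions in each context of the decision $D$. A behavioral strategy $x^i$ consists of a rule for each decision of player $i$. The expected payoff $J^i(x)$ is affine in each rule separately. A profile is an *equilibrium* if no player gains by changing any number of their rules.

**Definition 1.** A *perturbed game* restricts the distribution in each context of each decision to a nonempty compact convex set of fully mixed distributions. A rule is *pure* if it selects an extreme point of the allowed set in every context.

A perturbed game describes intended actions that are executed with noise. The standard case is that of Selten (1975). On a tree, choose numbers $\eta_a>0$ whose sum at each decision is less than one, and require each action $a$ to have probability at least $\eta_a$. We call this an *$\eta$-perturbed game*.

### 2.2 Objectives

We seek conditions on the structure alone that are equivalent to the existence of a behavioral, or pure, equilibrium in all of its perturbed games. We also ask when the same conditions are exact for unperturbed games.

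## 3 Reliance and Insulated Recall

### 3.1 Reliance

**Definition 2.** Let $D\neq E$ be decisions. We say that $D$ *relies on* $E$, and write $D\to E$, in the following cases.

- In a tree: two plays through $D$ differ at $E$. That is, they take different actions at $E$, or only one of them visits $E$.
- In a diagram: the owner of $D$ has a utility node $U$ with $D,E\in\mathrm{An}(U)$, and some path in $M_U$ from $\mathrm{Fa}(E)$ to $U$ has no vertex in $\mathrm{Fa}(D)$.

We write $D\leftrightarrow E$ if each relies on the other. For diagrams, this is the s-reachability of Koller and Milch (2003), stated with moral graphs.

### 3.2 Insulated Recall

**Definition 3.** Join two decisions of the same player when they rely on each other. The connected components of this graph are called *blocks*. The *interaction graph* $H$ has the decisions as vertices and two kinds of arcs:

- *cross arcs* $D\to E$, where $D$ relies on $E$ and their owners differ;
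- *mutual arcs* $D\to E$, where $D\leftrightarrow E$ and their owners coincide.

Thus $H$ omits one-way reliance between decisions of the same player.

**Definition 4.** A block is *insulated* if it is a strongly connected component of $H$. A structure has *insulated recall* if every block with at least two decisions is insulated.

A block is a group of decisions that its owner must optimize jointly. An insulated block may respond to other players, and other players may respond to it, but no chain of responses leaves it and returns. Graph searches compute $H$ and test the condition in polynomial time.

### 3.3 Comparison

Under perfect or sufficient recall all blocks are singletons, so insulated recall holds. Under sufficient information every block is insulated. Both converses fail for a single forgetful player. The next example shows that insulated recall is also weaker than sufficient recall within each strongly connected component of the reliance relation.

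**Example 1.** Player 1 owns $F,D,D'$ and player 2 owns $E$. The decisions $D$ and $D'$ observe $F$, and there are no other observations. Player 1's utility depends on all four decisions. Player 2's utility depends on $F$ and $E$.

The reliance relation is strongly connected, and $D\leftrightarrow D'$, so player 1 lacks sufficient recall. However, $H$ omits $F\to D$ and $F\to D'$, so the block $\{D,D'\}$ is insulated. If player 2's utility also depends on $D$, then $E\to D$ and insulated recall fails.

## 4 Existence of Equilibria

### 4.1 Sufficiency

**Theorem 1.** *If a tree or diagram has insulated recall, then every game on it, perturbed or not, has an equilibrium. If all blocks are insulated, then every such game has a pure equilibrium.*

*Proof.* See Appendix B.1. ∎

The main step shows that a player's set of best responses is a product over blocks. Each factor depends only on the opponents' decisions on which that block relies. Nonconvex factors can then be fixed one at a time, and a fixed-point theorem is needed only for convex factors.

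### 4.2 Characterization for Trees

A *tangle* is a triple $(D,D',E)$ such that $D\leftrightarrow D'$ and $D\leftrightarrow E$, where $D$ and $D'$ belong to one player and $E$ belongs to another.

**Theorem 2.** *Fix a tree and any $\eta$ as in Section 2.1. The following are equivalent.*

1. *The tree has insulated recall.*
2. *The tree has no tangle.*
3. *Every $\eta$-perturbed game on the tree has an equilibrium.*

*With two players, they are also equivalent to:*

4. *Every zero-sum $\eta$-perturbed game on the tree has a value in behavioral strategies.*

*Moreover, every $\eta$-perturbed game has a pure equilibrium if and only if all blocks are insulated.*

*Proof.* See Appendix B.2. ∎

For each tangle we construct a zero-sum game in which one player would need to correlate the randomizations at $D$ and $D'$.

### 4.3 Characterization for Diagrams

A diagram has *private shocks* if every decision $D$ satisfies two conditions. First, $D$ has a chance parent that is a parent of no other decision. Second, the owner of $D$ has a utility node whose parents include $\mathrm{Fa}(D)$.

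**Theorem 3.** *Fix a diagram.*

1. *Every perturbed game on it has an equilibrium if and only if it has insulated recall.*
2. *Every perturbed game on it has a pure equilibrium if and only if all blocks are insulated.*
3. *If it has private shocks, then every unperturbed game on it has an equilibrium if and only if it has insulated recall.*

*Proof.* See Appendix B.3. ∎

A diagram restricts what payoffs may depend on, so the obstruction can be a long cycle through many players. We realize all arcs of such a cycle at once as quadratic payoff terms. We then use the acyclicity of the diagram to find one arc whose sign can be reversed without disturbing the others.

## 5 Discussion

### 5.1 Approximate Equilibria

The largest gain from a deviation is a continuous function on the compact set of profiles. A game with no equilibrium therefore has no $\varepsilon$-equilibrium for some $\varepsilon>0$. Theorems 2 and 3 remain true if "an equilibrium" is replaced by "an $\varepsilon$-equilibrium for every $\varepsilon>0$".

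### 5.2 The Role of Noise

The trembles in Theorem 2 may be arbitrarily small, although the payoffs of the counterexample depend on them. In Theorem 3, the value sets and the noise are part of the counterexample, and the noise need not be small.

Part 3 of Theorem 3 has a reading for general diagrams. Suppose that every decision is an ancestor of some utility node of its owner. Give each $D$ a new private chance parent and a new cost node with parents $\mathrm{Fa}(D)$. This does not change reliance. A path can bypass a new chance node, since its neighbors form a clique. A path to the cost node of $D$ can be redirected through $D$ to an old utility node. Hence insulated recall is exactly the condition under which existence survives all finitely valued private payoff shocks.

## 6 An Open Problem

We do not characterize the structures that guarantee an equilibrium when there is no noise and there are no private shocks. Insulated recall is sufficient in that case, but it is not necessary.

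**Example 2.** Player 1 chooses $a$ or $b$, forgets this choice, and moves again. Player 2 sees the first move but not the second, and then moves. The second move of player 1 forms a tangle with the first move and either decision of player 2.

Nevertheless, every unperturbed game on this tree has an equilibrium. Choose equilibria of the two simultaneous games that follow $a$ and $b$, and let player 2 play accordingly. Player 1 selects the game with the higher equilibrium payoff and uses the corresponding strategy at the second move.

Here player 1 can infer a forgotten move because it was deterministic. A characterization without noise must account for such inferences. Trees in which a play can meet an information set twice are also outside our results.

## 7 Conclusion

Under noisy play, imperfect recall threatens equilibrium existence exactly when a group of jointly optimized decisions lies on a cycle of responses through another player. The same test applies to trees and diagrams, and it runs in polynomial time.

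## Appendix A Properties of Reliance

We use the following observation about diagrams repeatedly.

**(A)** Let $U$ be a utility node of the owner of $D$. Suppose that $D,w\in\mathrm{An}(U)$ and $w\notin\mathrm{An}(D)$. Then every directed path from $w$ to $U$ avoids $\mathrm{Fa}(D)$. In particular, if $w$ is a decision, then $D\to w$.

We say that a set of decisions relies on $E$ if one of its members does. For distinct blocks $B,B'$ of one player, write $B\succ B'$ if $B$ relies on a member of $B'$.

**Lemma 1.**

(a) *Suppose that $F\to D$, $D\not\to F$, $D\to E$ and $E\ne F$. In a diagram, suppose also that $F$ and $D$ have the same owner. Then $F\to E$.*

(b) *The relation $\succ$ is a strict partial order. If $B\succ B'$, then $B$ relies on every decision on which $B'$ relies.*

*Proof.* (a) In a tree, $F\to D$ gives a play through both decisions. Since $D\not\to F$, every play through $D$ passes through $F$. The two plays that show $D\to E$ therefore show $F\to E$.

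In a diagram, $F$ and $D$ are ancestors of a common utility node of their owner. Since $D\not\to F$, (A) gives $F\in\mathrm{An}(D)$. Take a utility node $U$ and a path that show $D\to E$. Then $F\in\mathrm{An}(U)$. If the path met $\mathrm{Fa}(F)$, its final part would show $D\to F$. So it avoids $\mathrm{Fa}(F)$ and shows $F\to E$.

(b) Let $F\in B$ rely on $D\in B'$. Reliance between different blocks of one player is never mutual. Applying (a) along the mutual arcs of $B'$ shows that $F$ relies on all of $B'$. If also $B'\succ B$, some member of $B'$ would rely on all of $B$, and would form a mutual pair with $F$. So $\succ$ is asymmetric. By (a) again, $F$ relies on everything on which $B'$ relies. This also gives transitivity. ∎

**Lemma 2.** *Let $B$ be a block of player $i$, and let $F\notin B$ be a decision on which $B$ does not rely. In a perturbed game, the set $\arg\max_{x_B}J^i(x_B,x_{-B})$ does not depend on $x_F$.*

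*Proof.* **Trees.** For each $D\in B$, all plays through $D$ agree at $F$. Decisions that rely on each other share a play, so all plays that meet $B$ agree at $F$. Hence $J^i=m(x_F)\psi+\varphi$, where $m>0$, $\psi$ does not involve $x_F$, and $\varphi$ does not involve $x_B$. The claim follows.

**Diagrams.** Let $\mathcal U(D)$ be the set of utility nodes $U$ of player $i$ with $D\in\mathrm{An}(U)$. Only the nodes in $\mathcal U=\bigcup_{D\in B}\mathcal U(D)$ matter for the choice of $x_B$. If $F$ is an ancestor of none of them, there is nothing to prove. Otherwise, (A) gives $F\in\mathrm{An}(D)$ for some $D\in B$. The ends of a mutual arc share a utility node, so (A) gives $F\in\mathrm{An}(D)$ for all $D\in B$.

For $D\in B$ and $U\in\mathcal U(D)$, let $K$ be the set of vertices joined to $\mathrm{Fa}(F)$ by a path in $M_U$ that avoids $\mathrm{Fa}(D)$. Put
$$N=\{F\}\cup\{w\in\mathrm{An}(U):\mathrm{Fa}(w)\cap K\neq\varnothing\}.$$
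Since $D\not\to F$, we have $U\notin K$. It follows that $N\subseteq\mathrm{An}(D)$. Indeed, a node $w\in N\setminus\mathrm{An}(D)$ would lie in $K$, and then (A) would give $U\in K$. Thus $K$ and $N$ can be computed in $M_D$ and do not depend on $U$. Denote them by $K(D)$ and $N(D)$. Note that $D\notin N(D)$.

Next, let $D\leftrightarrow D'$ in $B$, and take a node $U$ and a path that show $D'\to D$. If $K(D')$ met the clique $\mathrm{Fa}(D)$, this path would give $U\in K(D')$. So $K(D')$ avoids $\mathrm{Fa}(D)$, and hence $K(D')\subseteq K(D)$. By symmetry the two sets are equal. Thus $K$ and $N$ are the same for all members of $B$, and $N\cap B=\varnothing$.

Let $S=\bigl(\bigcup_{w\in N}\mathrm{Fa}(w)\bigr)\setminus K$. For each $D\in B$, the definition of $K$ gives $S\subseteq\mathrm{Fa}(D)$. Since $N$ consists of proper ancestors of $D$, in fact $S\subseteq\mathrm{Pa}(D)$.

Write each $\mathbb E[U]$ using the product of the conditional distributions of the ancestors of $U$. The factors of nodes in $N$ involve only $K\cup S$. No other factor involves $K$. Therefore
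$$\sum_{U\in\mathcal U}\mathbb E[U]=\sum_s\varphi(s)\psi(s),$$
where $s$ ranges over the values of $S$, and $\varphi(s)\geq0$ is the product of the factors of $N$, summed over the values of $K$. Here $\varphi$ does not involve $x_B$, and $\psi$ does not involve $x_F$.

The term $\psi(s)$ involves $x_B$ only in contexts that agree with $s$. So $x_B$ is optimal if and only if it maximizes $\psi(s)$ for every $s$ with $\varphi(s)>0$. The set of these $s$ is the same for all fully mixed $x_F$. ∎

For a block $B$ of player $i$, let $O(B)$ be the set of other players' decisions on which $B$ relies. Let $R_B(x^{-i})$ be the projection onto $B$ of the set of best responses to $x^{-i}$.

**Lemma 3.** *In a perturbed game:*

(a) *$R_B(x^{-i})$ depends only on $x_{O(B)}$.*

(b) *The set of best responses of player $i$ is the product of the sets $R_B(x^{-i})$ over the blocks of player $i$.*

(c) *$R_B$ has a closed graph. Its values contain a pure element, and they are convex if $|B|=1$.*

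*Proof.* Let $\bar B$ be the union of $B$ and all blocks $B'$ with $B\succ B'$. Let $C$ be either $\bar B$ or $\bar B\setminus B$. By Lemma 1, $C$ relies only on decisions in $C\cup O(B)$.

**Claim.** If $x$ and $y$ agree on $O(B)$, and player $i$ best responds in both, then player $i$ best responds in $(x_C,y_{-C})$.

To prove this, start from $y$ and replace $y_{B'}$ by $x_{B'}$ for each block $B'\subseteq C$. Treat each block after all blocks below it in the order $\succ$. When $B'$ is treated, the current profile agrees with $x$ on every decision outside $B'$ on which $B'$ relies. Applying Lemma 2 to the remaining decisions one at a time shows that $x_{B'}$ is optimal against the current profile. So $J^i$ never decreases, which proves the claim.

Taking $C=\bar B$ gives (a). For (b), let $x^{-i}=y^{-i}$. Copy $\bar B$ from $x$ into $y$, and then copy $\bar B\setminus B$ back from $y$. By the claim, player $i$ best responds in the resulting profile $(x_B,y_{-B})$. Since this holds for every block, the set of best responses is a product.

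For (c), the graph is closed by continuity and compactness. Since $J^i$ is affine in each rule, a best response can be made pure one rule at a time. By (b), $R_{\{D\}}$ is the set of maximizers of an affine function on a convex set. ∎

## Appendix B Proofs for Section 4

### B.1 Proof of Theorem 1

Consider first a perturbed game. Each block lies in one strongly connected component of $H$. Order the components so that every arc leaving a component ends in an earlier one. We fix the rules in this order.

If a component is a single block $B$, the rules on $O(B)$ are already fixed. Choose a pure element of $R_B$.

Otherwise, insulated recall implies that every block in the component is a singleton. By Lemma 3, the product of their sets $R_B$ depends only on this component and earlier ones. It has a closed graph and nonempty convex values. Kakutani's theorem gives a fixed point, and we use it as the rules on this component.

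At the end, $x_B\in R_B(x^{-i})$ for every player $i$ and every block $B$ of that player. By Lemma 3(b), $x$ is an equilibrium. It is pure if all blocks are insulated.

For an unperturbed game, require all action probabilities to be at least $\varepsilon$, as in Selten (1975). Take a convergent subsequence of equilibria as $\varepsilon\to0$. Every deviation is a limit of allowed deviations, so the limit is an equilibrium. A limit of pure profiles of these games is pure. ∎

### B.2 Proof of Theorem 2

**Step 1: Tangles.** We show that a block $B$ fails to be insulated if and only if $D\leftrightarrow E$ for some $D\in B$ and some decision $E$ of another player. The "if" direction is immediate.

For the converse, consider the connected components of $\leftrightarrow$ on all decisions, ignoring owners. In trees, Lemma 1(a) holds for arbitrary owners. So the proof of Lemma 1(b) shows that reliance between these components is acyclic. Every cycle of $H$ therefore lies within one of them. If $B$ is not insulated, its component is larger than $B$, which gives the required pair.

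If $|B|\ge2$, then $D$ also has a mutual partner in $B$. This proves that conditions 1 and 2 are equivalent. By Theorem 1, they imply 3 and 4. It remains to construct the counterexamples. Fix a tangle $(D,D',E)$, where player $i$ owns $D,D'$ and player $j$ owns $E$.

**Step 2: A restricted game.** Two decisions that rely on each other lie on a common play. Call the earlier one $K$ and the later one $L$. Let $a$ be the action of this play at $K$, and let $h$ be its node in $L$. Since $L\to K$, some node $h'\in L$ is reached without using $a$. Fix such data for each of the pairs $\{D,D'\}$ and $\{D,E\}$.

At each of $D,D',E$, retain two actions, including any action $a$ just selected there. At every other decision, retain one action. In the *restricted game*, each discarded action $b$ has probability exactly $\eta_b$. Parametrize the remaining choices at $D,D',E$ affinely by $\xi,\xi',\zeta\in[-1,1]$.

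Let $m_h$ be the probability of reaching $h$, divided by its value at the origin. It has the form
$$m_h=(1+\alpha_h\xi)(1+\alpha'_h\xi')(1+\beta_h\zeta),$$
with all three factors positive. For either selected pair $h,h'$, the parameter $t$ of $L$ appears in neither $m_h$ nor $m_{h'}$. The coefficient of the parameter of $K$ is nonzero in $m_h$. In $m_{h'}$, it is zero or has the opposite sign.

The function $t\,m_h$ is an expected payoff. Indeed, it is a linear combination of the probability of reaching $h$ and the probability of reaching $h$ and then taking a given retained action. The same holds for $t\,m_{h'}$.

**Step 3: A zero-sum payoff with no saddle point.** For the pair $\{D,D'\}$, a suitable multiple $T$ of $t(m_h-m_{h'})$ satisfies
$$T(\xi,\xi',0)=\xi\xi'.$$

From the pair $\{D,E\}$ we construct an expected payoff $S$ and a sign $\sigma\in\{-1,1\}$ with two properties. Write $c=(1,\sigma)$.

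- $S(\xi,\xi',0)=\kappa\xi\xi'$ for some $\kappa$ with $\sigma\kappa\ge0$.
- $\partial_\zeta S$ is nonzero and has opposite signs at $(\xi,\xi')=c$ and $(\xi,\xi')=-c$.

*Case $L=D$.* Put $S=\xi(m_h-m_{h'})$. Then $\kappa=\alpha'_h-\alpha'_{h'}$, and we choose $\sigma$ with $\sigma\kappa\geq 0$. The derivative
$$\partial_\zeta S=\xi\bigl[\beta_h(1+\alpha'_h\xi')-\beta_{h'}(1+\alpha'_{h'}\xi')\bigr]$$
has the sign of $\beta_h\xi$, as required.

*Case $L=E$.* The ratio $f=m_h/m_{h'}$ is strictly monotone in $\xi$, in the same direction for all $\xi'$. Hence
$$f(1,1)+f(1,-1)\neq f(-1,-1)+f(-1,1).$$
So $f(c)\ne f(-c)$ for some $\sigma$. Choose $q$ strictly between these two values, and put $S=\zeta(m_h-qm_{h'})$. Both properties hold, with $\kappa=0$.

Let $V=S+\varepsilon\sigma T$, with $\varepsilon>0$ so small that $\partial_\zeta V$ still has opposite signs at $\pm c$. Player $i$ maximizes $V$ and player $j$ minimizes it. The function $V(\cdot,\cdot,0)$ attains its maximum $v$ exactly at $\pm c$.

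Since $V$ is affine in $\zeta$, for each $\zeta$ one of $\pm c$ gives at least $v$. Thus $\min\max V\ge v$. On the other hand, every $(\xi,\xi')$ gives less than $v$ against some $\zeta$. At $\pm c$, move $\zeta$ in the direction that decreases $V$; elsewhere, take $\zeta=0$. By compactness, $\max\min V<v$. The restricted game has no equilibrium.

**Step 4: Enforcing the restriction.** Keep the payoffs on plays that define $V$, and return to the full $\eta$-perturbed game. For a decision $K$, let $e_K$ be the sum of $x_b-\eta_b$ over its discarded actions $b$. For a player $l$, put
$$e^l=\sum_K e_K,\qquad \Pi^l=\sum_K\mathbb P^x(K\text{ is reached})\,e_K,$$
where the sums run over the decisions of $l$.

The function $\Pi^l$ is an expected payoff. At each visited $K$, pay the indicator of a discarded action minus the sum of $\eta_b$ over the discarded actions. Moreover, $\Pi^l\geq p\,e^l$, where $p>0$ is a lower bound on all reach probabilities.

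Give player $i$ the payoff $W=V-M\Pi^i+M\Pi^j$ and player $j$ the payoff $-W$. Give every other player $l$ the payoff $-\Pi^l$. In an equilibrium $x$, these other players have $e^l=0$.

Obtain $\hat x$ from $x$ by moving all excess probability to retained actions. Doing so for player $l$ changes $V$ by at most $Ce^l$, for a constant $C$ independent of $M$. The equilibrium inequalities give
$$V(\hat x)+(Mp-C)e^j\le W(\hat x^i,x^j)\le W(x^i,\hat x^j)\le V(\hat x)-(Mp-C)e^i.$$
For $M>C/p$, this forces $e^i=e^j=0$. Then $x$ is an equilibrium of the restricted game, a contradiction. With two players the game is zero-sum, and by compactness it has no value. So each of conditions 3 and 4 implies condition 2.

**Step 5: Pure equilibria.** If some block is not insulated, Step 1 gives decisions $D\leftrightarrow E$ with different owners. Retain two actions at these two decisions only. The construction of $T$ shows that $V=\xi\zeta$ is an expected payoff. Its only saddle point is $(0,0)$. Step 4 then gives an $\eta$-perturbed game with no pure equilibrium. The converse is Theorem 1. ∎

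### B.3 Proof of Theorem 3

All "if" directions follow from Theorem 1. For the converses we need two lemmas.

Fix a set $\mathcal A$ of *active* decisions, with one real variable $y_F$ for each $F\in\mathcal A$. For a set $C$ of nodes, write $y_C=\prod_{F\in C\cap\mathcal A}y_F$.

A *label* is a pair $\lambda=(U,Z)$, where $U$ is a utility node and $Z\ni U$ is a connected set of vertices of $M_U$. Its monomial is
$$m_\lambda=y_C,\qquad C=\{v\in\mathrm{An}(U):\mathrm{Fa}(v)\cap Z=\varnothing\}.$$
A polynomial is *available* to player $l$ if it is a linear combination of monomials $m_{(U,Z)}$ with $U$ owned by $l$.

**Lemma 4.** *Fix closed intervals $Y_F\subseteq[1/2,3/2]$ for $F\in\mathcal A$, and an available polynomial for each player. There are perturbed games in which the only choices are $y_F\in Y_F$, made by the owner of $F$, and whose payoffs approximate these polynomials uniformly and arbitrarily closely. In these games all chance distributions are fully mixed, and $y_F$ moves probability affinely between two actions in one context of $F$.*

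*Proof.* Each non-utility node takes as values the labels and two further symbols, $0$ and $*$. For $\lambda=(U,Z)$, let $\omega^\lambda$ assign $\lambda$ to the nodes of $Z$ and $0$ to all other nodes. A *pattern* is one of these assignments or the all-zero assignment. A value of $v$ is *permitted* in a context if the value and context together agree with some pattern on $\mathrm{Fa}(v)$.

For a small $\theta>0$, define the distribution at every non-utility node $v$ as follows.

- Each permitted label has probability $\theta$.
- If $0$ is permitted, it has probability $1/4$. The exception is an active $v$ in the all-zero context, where it has probability $y_v/4$.
- All remaining probability goes to $*$.

Fix $\lambda=(U,Z)$, and consider the event that $\mathrm{Pa}(U)$ agrees with $\omega^\lambda$. Take an assignment to $\mathrm{An}(U)\setminus\{U\}$ that has positive probability and lies in this event. It contains no $*$, since that value propagates to all children and would reach a parent of $U$.

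Give $U$ the value $\lambda$. Then each family $\mathrm{Fa}(w)$, $w\in\mathrm{An}(U)$, agrees with a pattern. If the family contains the value $\lambda$, that pattern is $\omega^\lambda$. Since $Z$ is connected, all of $Z$ has value $\lambda$. So the assignment either agrees with $\omega^\lambda$ or has at least $|Z|$ labelled non-utility nodes. The event therefore has probability
$$\theta^{|Z|-1}\left(4^{-|\mathrm{An}(U)\setminus Z|}\,m_\lambda(y)+O(\theta)\right),$$
uniformly in $y$.

Take suitable linear combinations of the indicators of these events as utilities, and fix a small $\theta$. Finally, mix every conditional distribution with the uniform distribution, using a sufficiently small weight. ∎

**Lemma 5.** *Let $D\to E$ be an arc of $H$ between active decisions, and let player $l$ own $D$. Put $y_F=1+\xi_F$. There is a polynomial $T$ available to $l$ with the following properties.*

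(a) *$T$ has no constant term, and its linear part involves no decision of $l$.*

(b) *Its quadratic part $Q$ is a sum of distinct monomials $\xi_F\xi_G$ with $F\ne G$, and it includes $\xi_D\xi_E$.*

(c) *If $\xi_F\xi_G$ occurs in $Q$ and $l$ owns $F$, then $F\to G$ is an arc of $H$.*

(d) *If the arc is a cross arc and $E\notin\mathrm{An}(D)$, then every monomial of $Q$ contains $\xi_E$.*

*Proof.* If the arc is mutual, reverse it if necessary so that $D\notin\mathrm{An}(E)$. Take a utility node $U$ and a path $P$ that show $D\to E$. Put
$$A=\mathrm{An}(D)\cup\mathrm{An}(E),\qquad Z=\mathrm{An}(U)\setminus A.$$
Every vertex of $Z$ has a directed path to $U$ inside $Z$. So $(U,Z)$ is a label, and its monomial is $y_A$.

*Case 1: the arc is a cross arc and $E\notin\mathrm{An}(D)$.* Then $E$ has a child in $Z$ and none in $A$. The set $Z\cup\{E\}$ is connected and gives the monomial $y_{A\setminus\{E\}}$. Take
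$$T=y_{A\setminus\{E\}}\,(y_E-1),\qquad Q=\xi_E\sum_{F\in(A\cap\mathcal A)\setminus\{E\}}\xi_F .$$
The linear part is $\xi_E$. If $l$ owns a decision $F$ in this sum, then $F\to E$ by (A).

*Case 2: all other arcs.* Now $D\notin\mathrm{An}(E)$, so $D$ has a child in $Z$ and none in $A$. Let $R$ be the set of active $F\in A$ such that $\mathrm{Fa}(F)$ meets $P$. Then $E\in R$ and $D\notin R$. The connected sets $Z$, $Z\cup\{D\}$, $Z\cup P$ and $Z\cup P\cup\{D\}$ give the four monomials of
$$T=y_{A\setminus(R\cup\{D\})}\,(y_D-1)(y_R-1).$$
This has no linear part, and $Q=\xi_D\sum_{F\in R}\xi_F$. For each $F\in R$, a final part of $P$ shows $D\to F$. If $l$ owns $F$, then also $F\to D$ by (A), so the arc is mutual. ∎

Now let $B$ be a block that is not insulated.

**Step 1: A shortest cycle.** There is a path in $H$ from a member of $B$ through decisions $E_1,\dots,E_k\notin B$ to a decision $E_{k+1}\in B$. Choose one with $k\ge1$ minimal, and let $\mathcal A=B\cup\{E_1,\dots,E_k\}$. By minimality, the arcs of $H$ inside $\mathcal A$ satisfy the following.

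**(P)** An arc from $B$ ends in $B\cup\{E_1\}$. For $r<k$, an arc from $E_r$ ends in $\{E_1,\dots,E_{r+1}\}$.

Arcs between $B$ and its complement are always cross arcs.

**Step 2: An arc whose sign can be reversed.** We claim that there is a cross arc $D^*\to E^*$ with $E^*\notin\mathrm{An}(D^*)$ that either goes from $B$ to $E_1$ or is one of the arcs $E_r\to E_{r+1}$.

Suppose not. We use the following consequence of (A). If $F\to F'$ is a mutual arc, and $E$ is another player's decision in $\mathrm{An}(F)\setminus\mathrm{An}(F')$, then $F'\to E$.

By assumption, $E_1$ is an ancestor of every member of $B$ that relies on it. Applying the observation along the mutual arcs of $B$ shows that $E_1$ is an ancestor of all of $B$. In particular, $E_1\in\mathrm{An}(E_{k+1})$.

Next, split $E_1,\dots,E_k$ into maximal runs $E_a,\dots,E_b$ with a common owner. The arc $E_b\to E_{b+1}$ is a cross arc, so $E_{b+1}\in\mathrm{An}(E_b)$. The observation and (P) then show successively that $E_{b+1}$ is an ancestor of $E_{b-1},\dots,E_a$. Joining the runs gives $E_{k+1}\in\mathrm{An}(E_1)$. This contradicts the acyclicity of the diagram.

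**Step 3: A quadratic game.** Take all arcs inside $B$, one arc from $B$ to $E_1$, and the arcs $E_r\to E_{r+1}$ for $1\le r\le k$. For each of them, add the form $Q(z)$ of Lemma 5 to the payoff of the owner of its tail. In addition, give the owner of $D^*$ the term $-WQ^*(z)$, where $Q^*$ is the form for $D^*\to E^*$ and $W$ is a large integer.

Let $c(F,G)$ be the coefficient of $z_Fz_G$ in the payoff of the owner of $F$. By Lemma 5(c), it vanishes unless $F\to G$ is an arc of $H$. Define
$$\gamma_0=\sum_{F\in B}c(F,E_1),\qquad \gamma_r=c(E_r,E_{r+1})\quad(1\le r<k),\qquad \gamma_k=\sum_{G\in B}c(E_k,G).$$
Without the additional term, all these integers are positive. By Lemma 5(d), the additional term changes $c(F,G)$ only if $G=E^*$ and $F$ has the same owner as $D^*$. So it changes exactly one $\gamma_r$, and it changes no $c(F,G)$ with $F,G\in B$. For large $W$,
$$\gamma_0\gamma_1\cdots\gamma_k<0. \tag{1}$$

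Let $z_F\in[-1,1]$ for $F\in B$. Let $|z_{E_r}|\le\rho^{k+1-r}$ for $1\le r\le k$, where $\rho>0$ is small.

We show that no equilibrium has $z_B=s\mathbf 1$ with $s\in\{-1,1\}$. In such an equilibrium, the payoff of the owner of $E_k$ has slope $s\gamma_k+O(\rho)$ in $z_{E_k}$. So $z_{E_k}$ is the endpoint with the sign of $s\gamma_k$. For $r<k$, (P) shows that the corresponding slope in $z_{E_r}$ is
$$\gamma_r z_{E_{r+1}}+O(\rho^{k+1-r}).$$
By downward induction, $|z_{E_{r+1}}|=\rho^{k-r}$, the first term dominates, and $z_{E_r}$ is an endpoint. Thus $z_{E_1}$ has the sign of $s\gamma_1\cdots\gamma_k$. By (1), $s\gamma_0z_{E_1}<0$.

By (P), the part of the payoff of the owner of $B$ that involves $z_B$ is
$$\sum_{\{F,G\}\subseteq B}c(F,G)z_Fz_G+z_{E_1}\sum_{F\in B}c(F,E_1)z_F. \tag{2}$$
Replacing $z_B$ by $-z_B$ strictly increases (2), a contradiction. In particular, if $|B|=1$, there is no pure equilibrium.

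Suppose that $|B|\ge2$. The coefficients in the first sum of (2) are nonnegative, and they are positive on the edges of a connected graph on $B$. For small $\rho$, the only vertices of the cube that can maximize (2) are therefore $\pm\mathbf 1$. Since (2) is affine in each coordinate, all vertices of the smallest face containing a maximizer are maximizers. The vertices $\pm\mathbf 1$ are not adjacent, so every maximizer is one of them. Hence there is no equilibrium at all.

**Step 4: Transfer to the diagram.** By compactness, there is $\varepsilon>0$ such that at every profile of the quadratic game some player can gain at least $\varepsilon$. If $|B|=1$, this holds at every pure profile.

Put $y_F=1+\delta z_F$, and replace each form $Q$ by the corresponding available polynomial $\delta^{-2}T$. By Lemma 5(a), each payoff changes by a function of the other players' variables plus $O(\delta)$. Fix a small $\delta$, and apply Lemma 4 with a small error. Gains from deviations change by less than $\varepsilon$. This proves parts 1 and 2.

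**Step 5: Private shocks.** Suppose that the diagram has private shocks and that $|B|\geq2$. Start from the perturbed game just constructed. To the private chance parent of each decision $D$, append an independent random table with one entry for each old context of $D$. All other chance nodes and the old utilities ignore this table.

An entry prescribes action $a$ with probability equal to the least probability of $a$ allowed in that context. With the remaining probability, it leaves a free choice between $0$ and $*$. Rules that obey the table induce exactly the distributions allowed in the perturbed game.

Now remove all restrictions on rules. Use the utility node whose parents include $\mathrm{Fa}(D)$ to fine disobedience by more than the range of the old total payoffs.

In an equilibrium, nobody disobeys with positive probability. Otherwise, that player could replace all disobedient choices by obedient ones. This would change only the plays on which the player was fined, and would strictly improve each of them.

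The old chance distributions and all allowed distributions are fully mixed. By induction along the diagram, every old context thus has positive probability. Each table is independent of the old context of its decision, so the equilibrium rules obey in every context. Averaging over the tables gives a profile of the perturbed game with the same payoffs. Every deviation in that game can be implemented obediently, so this profile is an equilibrium there. This contradiction proves part 3. ∎
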